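# A short proof of the isoperimetric theorem for sectors with density $r^p$, with the exact transition angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Díaz, Harman, Howe and Thompson proved that, as the angle of a planar sector with density $r^p$ grows, the isoperimetric curves are first circular arcs, then undularies, and finally semicircles through the origin. We give a short direct proof that needs no existence or regularity theory. One application of the Cauchy–Schwarz inequality reduces the problem to minimizing a function of one variable, and a beta integral leads to the strict convexity of that function. The proof also gives uniqueness and the conjectured values of both transition angles.

## 1. Introduction

Fix $p>0$ and $\theta_0>0$. Let $\Sigma=\{(r,\theta): r>0,\ 0<\theta<\theta_0\}$, with metric $ds^2=dr^2+r^2d\theta^2$. The angle $\theta_0$ may exceed $2\pi$. A *region* is a set $E\subset\Sigma$ of locally finite perimeter for which

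$$A(E)=\int_E r^p\,r\,dr\,d\theta\in(0,\infty),\qquad P(E)=\int_{\Sigma\cap\partial^*E}r^p\,ds<\infty .$$

Here $\partial^*E$ is the reduced boundary, and the sides of the sector are not counted. Regions that differ by a null set are identified. A region is *isoperimetric* if it minimizes $P$ for its value of $A$.

The *generalized curvature* of a curve with curvature $\kappa$ and outer normal $\nu$ is $\kappa+\partial_\nu\log r^p$. An *undulary* is a nonconstant positive polar graph with constant generalized curvature.

**Theorem.** *Let*
$$\theta_1=\frac{\pi}{\sqrt{p+1}},\qquad \theta_2=\frac{\pi(p+2)}{2p+2}.$$
*For every area there is an isoperimetric region in $\Sigma$, unique up to the reflection $\theta\mapsto\theta_0-\theta$. It is bounded by*

1. *a circular arc about the origin, if $\theta_0\le\theta_1$;*
2. *a strictly monotone undulary, if $\theta_1<\theta_0<\theta_2$;*
3. *a semicircle through the origin with its diameter on a side, if $\theta_0\ge\theta_2$.*

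### Previous results

The main theorem of Díaz, Harman, Howe and Thompson [5, Thm. 4.17] gives these three regimes for some transition angles $\theta_1<\theta_2$ satisfying

$$\frac{\pi}{p+1}\le\theta_1\le\frac{\pi}{\sqrt{p+1}},\qquad \frac{\pi(p+2)}{2p+2}\le\theta_2\le\pi,\qquad \theta_1\ge2\ \text{ if } p=1 .$$

The theorem above contains all of this, and the exact values are their Conjecture 4.18.

Their proof is the only earlier proof of all three regimes that I know. It uses existence and regularity of minimizers, a second variation formula, and comparisons between sectors of different angles. It also relies on two other isoperimetric theorems: that of Dahlberg, Dubbs, Newkirk and Tran for the plane with density $r^p$ [4], and that of Morgan for cones over tori [9].

McGillivray [8] found the sharp range in which centred discs are isoperimetric in the plane with two power weights. After a power change of variables, his theorem gives $\theta_1=\pi/\sqrt{p+1}$.

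The angle $T$ spanned by an undulary is, after a change of variables, one of the period integrals of the planar isotropic $L_p$ dual Minkowski problem. Li and Wan [7] computed the limits of these integrals and proved monotonicity in certain ranges of exponents. Tao [12] recently completed the count of solutions of that problem. I have not compared his analysis with Lemma 3 below, and I claim no priority for the monotonicity of $T$ by itself.

### What is new

The proof below compares an arbitrary region directly with an explicit curve. It uses none of the results above, and no compactness, regularity theory or symmetrization. Existence, uniqueness, the three regimes and both angles come from one inequality. As far as I know, the value of $\theta_2$ and the uniqueness of the isoperimetric undulary have not been established before.

The main outside tools are classical formulas for the gamma function and the uniqueness theorem for Laplace transforms. To admit all sets of finite perimeter as competitors, we also use the standard decomposition of their boundaries into curves (Section 5).

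The comparison in Lemma 1 is in the spirit of the direct isoperimetric proofs of Bonnesen [3] and Schmidt [11]. Laplace transforms of period functions were used by Rothe [10]. The positivity argument in Lemma 3 is familiar from the study of completely monotone gamma ratios [6].

## 2. The basic inequality and the model curves

Put
$$m=p+1,\qquad n=p+2,\qquad f(r)=r^m(1-r).$$
On $[0,\infty)$, the function $f$ increases from $0$ to its maximum $c_*=m^m/n^n$ at $r=m/n$, and then decreases. For $c\le c_*$ let
$$g_c(r)=r+c\,r^{-m}.$$
Note that $g_c(r)\le1$ exactly when $f(r)\ge c$. The closure of $\{r>0:|g_c(r)|\le1\}$ is an interval $[a_c,b_c]$:

- If $0<c\le c_*$, then $g_c>0$, and $g_c=1$ at both ends. For $c=c_*$ both ends equal $m/n$.
- If $c=0$, the interval is $[0,1]$.
- If $c<0$, then $g_c$ increases from $-1$ to $1$ on the interval.

Define
$$J(c)=\int_{a_c}^{b_c}r^p\sqrt{1-g_c^2}\;dr .$$

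All curves below are oriented, have finite weighted length, and meet the origin at most at their ends. For such a curve put
$$P(\gamma)=\int_\gamma r^p\,ds,\qquad V(\gamma)=\int_\gamma r^n\,d\theta,\qquad \Delta(\gamma)=\int_\gamma d\theta .$$
We need $\Delta$ only for curves that avoid the origin. When $c=0$, the term $c\Delta$ below means $0$.

**Lemma 1.** *If the range of $r$ on $\gamma$ is $[a_c,b_c]$, then*
$$P(\gamma)-V(\gamma)\ge c\,\Delta(\gamma)+J(c).$$
*Equality holds if and only if $r$ is monotone along $\gamma$ and $r\,d\theta/ds=g_c(r)$ almost everywhere.*

*Proof.* Parametrize by arclength, so that $(r\theta')^2+r'^2=1$. By Cauchy–Schwarz,
$$1\ge g_c\,r\theta'+\sqrt{1-g_c^2}\;|r'|,$$
with equality exactly when $r\theta'=g_c$. Multiply by $r^p$ and integrate. Since $r^mg_c=r^n+c$, we get
$$P\ge V+c\Delta+\int_\gamma r^p\sqrt{1-g_c^2}\;|dr| .$$
The radius covers $[a_c,b_c]$, and the last integrand is positive inside this interval. So the last integral is at least $J(c)$, with equality exactly when $r$ is monotone. ∎

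For $0\le c<c_*$, let $U_c$ be the curve
$$\theta=\int_r^{b_c}\frac{g_c(\rho)}{\sqrt{1-g_c(\rho)^2}}\,\frac{d\rho}{\rho},\qquad a_c\le r\le b_c,$$
oriented by increasing $\theta$. On it, $ds=|dr|/\sqrt{1-g_c^2}$ and $r\,d\theta=g_c\,ds$. Let $U_{c_*}$ be the circular arc $r=m/n$, $0\le\theta\le\theta_0$. Every $U_c$ gives equality in Lemma 1.

The curve $U_0$ is the semicircle $r=\cos\theta$, $0\le\theta\le\pi/2$.

For $0<c<c_*$, the curve $U_c$ is a strictly monotone positive polar graph spanning the angle
$$T(c)=\int_{a_c}^{b_c}\frac{g_c}{\sqrt{1-g_c^2}}\,\frac{dr}{r}.$$
The function $T$ is finite and continuous. Indeed, $a_c$ and $b_c$ are simple zeros of $1-g_c$, so after the substitution $r=a_c+u(b_c-a_c)$ the integrand is $O\big((u(1-u))^{-1/2}\big)$, locally uniformly in $c$.

The radial component of the outer normal of $U_c$ is $g_c$, so its curvature is $(rg_c)'/r$. The identity
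$$rg_c'+mg_c=nr\tag{1}$$
shows that its generalized curvature $(rg_c)'/r+pg_c/r$ equals $n$. Thus $U_c$ is an undulary for $0<c<c_*$.

All the model curves satisfy
$$mP(U_c)=nV(U_c)\qquad(0\le c\le c_*).\tag{2}$$
This is immediate for $c=c_*$. For $c<c_*$, identity (1) gives
$$mP-nV=\int_{a_c}^{b_c}\frac{mr^p-nr^mg_c}{\sqrt{1-g_c^2}}\,dr=\Big[r^m\sqrt{1-g_c^2}\,\Big]_{a_c}^{b_c}=0 .$$

## 3. The function $J$

**Lemma 2.** *If $c<0$, then $J(c)>J(0)$.*

*Proof.* We have $mJ(c)=\int\sqrt{1-g_c^2}\;d(r^m)$, so it suffices to compare the $d(r^m)$-measures of the sets $\{|g_c|\le h\}$ for $0<h<1$. For $c=0$ this measure is $h^m$.

For $c<0$ the set is an interval $[x,y]$, where $x^n+c=-hx^m$ and $y^n+c=hy^m$. Put $u=x/y\in(0,1)$. Since $n<2m$,
$$h=y\,\frac{1-u^n}{1+u^m}<y\,\frac{1-u^{2m}}{1+u^m}=y(1-u^m).$$
Since $m>1$, it follows that $h^m<y^m(1-u^m)=y^m-x^m$. ∎

**Lemma 3.** *For $0\le c\le c_*$ we have $J(c)=\int_c^{c_*}T$. The function $T$ is strictly decreasing, with $T(0+)=\theta_2$ and $T(c_*-)=\theta_1$.*

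*Proof.* For fixed $r$, use $g=g_c(r)$ as a variable in place of $c$. Then $c=r^m(g-r)$ and $dc=r^m\,dg$. The domain $\{0<c<c_*,\ a_c<r<b_c\}$ becomes the triangle $\{0<r<g<1\}$. By Tonelli's theorem,
$$\int_c^{c_*}T=\int_{a_c}^{b_c}r^p\int_{g_c(r)}^1\frac{g\,dg}{\sqrt{1-g^2}}\;dr=J(c).$$

For $z>0$, the same substitution gives
$$\begin{aligned}
\int_0^{c_*}c^{z-1}T(c)\,dc
&=\int_0^1\frac{g}{\sqrt{1-g^2}}\int_0^g r^{mz-1}(g-r)^{z-1}\,dr\,dg\\
&=B(mz,z)\int_0^1\frac{g^{nz}\,dg}{\sqrt{1-g^2}}\\
&=\frac{n}{mz}\,\frac{\Gamma(mz+1)\Gamma(z+1)}{\Gamma(nz+1)}\cdot\frac{\pi}{2}\,\frac{\Gamma(nz+1)}{2^{nz}\,\Gamma(nz/2+1)^2}.
\end{aligned}$$
The two factors in the last line are the values of Euler's beta integral and Wallis's integral.

Put $\tau(x)=T(c_*e^{-x})$, and write $\mathcal L\tau(z)=\int_0^\infty e^{-zx}\tau(x)\,dx$ for its Laplace transform. Since $c_*=m^m/n^n$ and $\theta_2=\pi n/(2m)$, we have shown that
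$$z\,\mathcal L\tau(z)=\theta_2\,\frac{(n/2)^{nz}}{m^{mz}}\,\frac{\Gamma(mz+1)\,\Gamma(z+1)}{\Gamma(nz/2+1)^2}.\tag{3}$$

Binet's first formula [13, §12.31], with the integration variable rescaled, says that for $\alpha,z>0$
$$\Gamma(\alpha z+1)=\sqrt{2\pi\alpha z}\,\Big(\frac{\alpha z}{e}\Big)^{\alpha z}e^{\mathcal L\beta_\alpha(z)},\qquad
\beta_\alpha(t)=\frac1t\Big(\frac12-\frac{\alpha}{t}+\frac1{e^{t/\alpha}-1}\Big).$$
Insert this in (3). The powers cancel because $m+1=n$, and the constant becomes $\theta_2\cdot2\sqrt m/n=\theta_1$. Hence
$$z\,\mathcal L\tau(z)=\theta_1\,e^{\mathcal Lk(z)},\qquad k=\beta_m+\beta_1-2\beta_{(m+1)/2}.\tag{4}$$

With $y=t/(2\alpha)$ we have
$$\partial_\alpha\beta_\alpha(t)=\frac1{t^2}\Big(\frac{y^2}{\sinh^2y}-1\Big),$$
which is strictly increasing in $\alpha$. So $\beta_\alpha(t)$ is strictly convex in $\alpha$, and therefore $k>0$.

Let $w=\sum_{j\ge1}k^{*j}/j!>0$, where $k^{*j}$ is the $j$-fold convolution on $(0,\infty)$. By Tonelli's theorem, $1+\mathcal Lw=e^{\mathcal Lk}$. In particular, $w$ is locally integrable. By (4), the two sides of
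$$\tau(x)=\theta_1\Big(1+\int_0^xw\Big)$$
are continuous functions with the same Laplace transform, so they are equal.

Thus $\tau$ is strictly increasing and $\tau(0+)=\theta_1$. By monotone convergence its limit at infinity is $\lim_{z\to0}z\,\mathcal L\tau(z)$, which is $\theta_2$ by (3). ∎

## 4. Proof of the theorem

For $0\le c\le c_*$ put
$$\Phi(c)=c\,\theta_0+J(c).$$
By Lemma 3, $\Phi$ is continuous and $\Phi'=\theta_0-T$ is strictly increasing. So $\Phi$ has a unique minimum point $c_0$:

| Angle | Minimum point | The curve $U=U_{c_0}$ |
|---|---|---|
| $\theta_0\le\theta_1$ | $c_0=c_*$ | circular arc |
| $\theta_1<\theta_0<\theta_2$ | $c_0=T^{-1}(\theta_0)$ | undulary |
| $\theta_0\ge\theta_2$ | $c_0=0$ | semicircle |

In the first two cases $U$ joins the two sides of $\Sigma$. In the third it fits in $\Sigma$ because $\theta_2>\pi/2$. In every case it cuts off a bounded region.

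Put $K=\Phi(c_0)/c_*>0$. We shall prove that every region satisfies
$$P(E)^n\ge K\,\big(nA(E)\big)^m,\tag{5}$$
with equality exactly for the region cut off by $U$, up to dilation and reflection. A dilation by $\lambda$ multiplies $P$ by $\lambda^m$ and $A$ by $\lambda^n$. So (5) is invariant under dilation, and this statement implies the theorem.

### Step 1. One boundary curve

A *cut* is a simple curve in $\Sigma$ that is either closed or has both ends on $\partial\Sigma$. The ends may coincide, and $\partial\Sigma$ includes the origin. For a cut $\gamma$, the set $\Sigma\setminus\gamma$ has exactly one bounded component $D_\gamma$. Orient $\gamma$ as the boundary of $D_\gamma$. Since $d\theta=0$ along the sides, Green's formula gives
$$V(\gamma)=nA(D_\gamma)>0.$$

Let $[a,b]$ be the range of $r$ on $\gamma$, ends included. We dilate $\gamma$ so that $[a,b]=[a_c,b_c]$ for some $c$. There are three cases.

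**(a) $a=0$.** Dilate so that $b=1$, and take $c=0$.

**(b) $a>0$ and $\gamma$ joins the two sides.** Then $\Delta=\theta_0$. If $a=b$, dilate so that $a=m/n$, and take $c=c_*$. Otherwise dilate by the factor $(b^m-a^m)/(b^n-a^n)$. The new radii satisfy $f(a)=f(b)$. Take $c\in(0,c_*)$ to be this common value.

**(c) $a>0$, and $\gamma$ is closed or has both ends on one side.** Then $\Delta=0$, and $a<b$ because $V>0$. Dilate by the factor $(b^m+a^m)/(b^n-a^n)$. The new radii satisfy $b^m-b^n=-a^m-a^n$. Take $c<0$ to be this common value, so that $g_c(a)=-1$ and $g_c(b)=1$.

In cases (a) and (b), Lemma 1 gives $P-V\ge\Phi(c)$. In case (c), Lemmas 1 and 2 give $P-V\ge J(c)>J(0)=\Phi(0)$. Since $f\le c_*$, in every case
$$c_*\frac{P^n}{V^m}\ \ge\ f\Big(\frac VP\Big)\frac{P^n}{V^m}\ =\ P-V\ \ge\ \Phi(c_0)=c_*K.\tag{6}$$
This is (5) for $D_\gamma$.

### Step 2. Equality for one curve

The curve $U$ gives equality throughout (6), by (2) and Lemma 1.

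Conversely, suppose that a cut $\gamma$, dilated as in Step 1, gives equality in (6). Then case (c) is excluded, $c=c_0$, $mP=nV$, and equality holds in Lemma 1. If $c_0=c_*$, then $r$ is constant and $\gamma=U$.

Let $c_0<c_*$. Along $\gamma$ the radius is monotone, $r\theta'=g_{c_0}$, and $|r'|=\sqrt{1-g_{c_0}^2}$. Hence $\gamma$ is a rotated or reflected copy of $U$, possibly prolonged by counterclockwise arcs of the circles on which $g_{c_0}=1$. Such arcs cannot occur:

- If $c_0>0$, the copy of $U$ already spans the whole angle $T(c_0)=\theta_0$.
- If $c_0=0$, the only such circle is $r=1$. An arc of angle $\delta$ on it adds $\delta$ to both $P$ and $V$. By (2), the equation $mP=nV$ forces $\delta=0$.

The outer end of $\gamma$ lies on a side, so $\gamma$ is $U$ or its mirror image.

### Step 3. Arbitrary regions

The boundary of a region $E$ in $\Sigma$ consists, up to length zero, of at most countably many cuts $\gamma_i$, with
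$$P(E)=\sum_iP(\gamma_i),\qquad nA(E)\le\sum_iV(\gamma_i).\tag{7}$$
For a bounded region with piecewise smooth boundary this follows at once from Green's formula. Section 5 gives the routine justification in general.

By (6), and because $n/m>1$,
$$K^{1/m}\,nA(E)\le\sum_iP(\gamma_i)^{n/m}\le P(E)^{n/m}.$$
This proves (5).

If equality holds, there is only one cut $\gamma$, and it gives equality in (6). The indicator function of $E$ is then constant on each of the two components of $\Sigma\setminus\gamma$. The unbounded component has infinite area, so $E=D_\gamma$. Step 2 completes the proof. ∎

**Remark.** The proof also gives the sharp constant in (5) for every angle:
$$K=\frac1{c_*}\int_0^{c_*}\min\{\theta_0,T(c)\}\,dc .$$

## 5. The decomposition (7) for sets of finite perimeter

We use two standard facts about a set $F\subset\mathbb R^2$ of finite Euclidean perimeter.

- Either $F$ or its complement has finite measure [2, Thm. 3.46].
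- If $F$ has finite measure, then up to length zero $\partial^*F$ is a disjoint union of countably many rectifiable Jordan curves $C_j$, whose interiors cover almost all of $F$ [1, Cor. 1].

The map $\zeta=r^me^{i\pi\theta/\theta_0}$ identifies $\Sigma$ with the upper half-plane. It makes $r^p\,ds$ comparable to $|d\zeta|$. It turns weighted area into a constant multiple of $|\zeta|^{1/m-1}$ times Lebesgue measure.

Let $F$ be the image of a region $E$. The union of $F$ with its mirror image in the real axis has finite Euclidean perimeter. Its complement cannot have finite measure, since $A(E)$ would then be infinite. So this union, and hence its upper half $F$, has finite measure and finite perimeter.

The curves $C_j$ of $F$ lie in the closed half-plane. Let the $\gamma_i$ be the components of their intersections with the open half-plane. These are cuts, and $P(E)=\sum_i P(\gamma_i)$.

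The form $r^n\,d\theta$ is a constant multiple of $|\zeta|^{1/m-1}\operatorname{Im}(\bar\zeta\,d\zeta)$. It is continuous and vanishes along the real axis. Green's formula applies to it even for curves through $0$: replace $|\zeta|^2$ by $|\zeta|^2+\varepsilon$ and let $\varepsilon\to0$. Therefore
$$nA(E)\le\sum_j nA(\operatorname{int}C_j)=\sum_j\Big|\int_{C_j}r^n\,d\theta\Big|\le\sum_iV(\gamma_i),$$
which completes the proof of (7).

## References

1. L. Ambrosio, V. Caselles, S. Masnou, J.-M. Morel, *Connected components of sets of finite perimeter and applications to image processing*, J. Eur. Math. Soc. 3 (2001), 39–92.
2. L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.
3. T. Bonnesen, *Quelques problèmes isopérimétriques*, Acta Math. 48 (1926), 123–178.
4. J. Dahlberg, A. Dubbs, E. Newkirk, H. Tran, *Isoperimetric regions in the plane with density $r^p$*, New York J. Math. 16 (2010), 31–51.
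5. A. Díaz, N. Harman, S. Howe, D. Thompson, *Isoperimetric problems in sectors with density*, Adv. Geom. 12 (2012), 589–619; arXiv:1012.0450.
6. D. B. Karp, E. G. Prilepkina, *Completely monotonic gamma ratio and infinitely divisible H-function of Fox*, Comput. Methods Funct. Theory 16 (2016), 135–153.
7. H. Li, Y. Wan, *Classification of solutions for the planar isotropic $L_p$ dual Minkowski problem*, arXiv:2209.14630.
8. I. McGillivray, *Some isoperimetric inequalities in the plane with radial power weights*, arXiv:2104.01961.
9. F. Morgan, *Isoperimetric balls in cones over tori*, Ann. Global Anal. Geom. 35 (2009), 133–137.
10. F. Rothe, *The periods of the Volterra–Lotka system*, J. Reine Angew. Math. 355 (1985), 129–138.
11. E. Schmidt, *Über das isoperimetrische Problem im Raum von $n$ Dimensionen*, Math. Z. 44 (1939), 689–788.
12. G. Tao, *The exact number of nonconstant positive solutions to the planar isotropic $L_p$ dual Minkowski problem*, arXiv:2609.39636.
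13. E. T. Whittaker, G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge University Press, 1927.
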